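\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Twistor data and $w_{1+\infty}$ orbits of the dcmKP hierarchy]
{Twistor data and $w_{1+\infty}$ orbits of the dispersionless coupled
modified KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an auxiliary polynomial $P$ of any degree, we determine which
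solutions of the dispersionless coupled modified KP hierarchy have
twistor data, and at which solutions the $w_{1+\infty}$ symmetries act
transitively. Both answers depend only on the singularities of the
plane curve $P=0$. When transitivity fails, the missing deformations
obey an index formula in the Milnor numbers of this curve.
\end{abstract}
\maketitle

\section{Introduction}

The twistor construction and the $w_{1+\infty}$ symmetries are the
standard tools for describing solutions of the dispersionless KP (dKP)
and Toda (dToda) hierarchies (see \cite{TT1}). The modified hierarchy
is less well understood. One dispersionless modified KP (dmKP)
hierarchy was studied by Kupershmidt \cite{Kuper} and by Chang and Tu
\cite{CT}. Another, due to Takebe \cite{T1}, has an extra flow $s$
generated by the logarithm of a polynomial $P$ of degree $N$. Teo
\cite{Teo} combined them in the dispersionless coupled modified KP
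(dcmKP) hierarchy, and studied its tau function, twistor data and
$w_{1+\infty}$ symmetries. Takebe and Teo \cite{TaTe} then changed the
normalization of $P$, and obtained the hierarchy as the quasiclassical
limit of a coupled modified KP (cmKP) hierarchy. The solutions of the
latter form a single orbit of $GL(\infty)$. As far as we know, the
corresponding question for the dispersionless hierarchy has not been
settled. If the zeros of $P$ are distinct, $\log P$ is a sum of
logarithmic Hamiltonians of the universal Whitham hierarchy \cite{K},
whose string equations and additional symmetries are treated in
\cite{MMM}. That theory does not apply when zeros collide.

We treat every $N$ and allow arbitrary collisions. The basic object is
the curve $C$ in the $(k,x)$ plane on which $P$ vanishes at the initial
time. A solution has twistor data independent of $s$ exactly when $C$
is smooth. The $w_{1+\infty}$ symmetries give all deformations of a
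solution, to every order in $s$, exactly when $C$ is smooth apart from
transversal crossings of different prescribed factors of $P$. In general, let
$c_r$ be the codimension of the orbit to order $r$ in $s$, and let
$\kappa_r$ be the number of nontrivial symmetries that fix the solution
to that order. For Takebe's hierarchy, with $C$ reduced and
coefficients convergent in $x$, we prove
\[
c_r-\kappa_r=\frac{(r+1)(r+2)}{2}\sum_{p}(\mu_p-1),
\]
where $\mu_p$ are the Milnor numbers of $C$ at its points over $x=0$.
For the dcmKP hierarchy there is one more term, an intersection number.
Any singularity worse than a node makes $c_r$ grow at least like $r^2$.
Thus the transitivity of $GL(\infty)$ does not survive the
dispersionless limit, already for $N=2$.

In Section 2, we put the hierarchies of \cite{T1} and \cite{TaTe} in a
common form. We also show that the original normalization of \cite{Teo}
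forces the Lax function to be independent of $s$, so that the change
made in \cite{TaTe} was necessary. In Section 3, we compute the indices
of some differential operators on $C$, using a theorem of Malgrange
\cite{Mal}. The appearance of $\mu_p$ at order $r=0$ is a known fact
about Hamiltonian deformations of plane curves (see \cite{BG, CdV}).

In Section 4, we prove the twistor theorem, which replaces the one
stated in \cite{Teo}. In Section 5, we prove the transitivity criterion
and the index formula (Theorem \ref{main}), and obtain a normal form
under finite transformations.

\section{Dispersionless coupled modified KP hierarchy}

\subsection{Lax formalism}
Throughout, $\A$ is either $\C\{x\}$ (the \emph{convergent case}) or
$\C[[x]]$ (the \emph{formal case}). We put $t_1=x$,
$t'=(t_2,t_3,\ldots)$ and $\pa_n=\pa/\pa t_n$. Coefficients of
solutions lie in the integral domain $\A[[s,t']]$. The Poisson bracket
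is $\{f,g\}=f_kg_x-f_xg_k$. Rational functions of $k$ and their
logarithms are expanded at $k=\infty$, and subscripts such as $\geq0$
select powers of $k$.

The dcmKP hierarchy of \cite{TaTe} has the unknowns
\[
\mL=k+u_1+u_2k^{-1}+\cdots,\qquad \mP=p_0k^N+\cdots+p_{N-1}k,
\]
with $p_0$ invertible. With $\B_n=(\mL^n)_{>0}$, its equations are
\begin{equation}\label{dcmkp}
\pa_n\mL=\{\B_n,\mL\},\quad \pa_s\mL=\{\log\mP,\mL\},\quad
\pa_n\log\mP=\pa_s\B_n-\{\log\mP,\B_n\}.
\end{equation}

It is convenient to study a more general system. Fix positive integers
$N_1,\ldots,N_m$ with sum $N$. Let $L=k+O(k^{-1})$ and
$B_n=(L^n)_{\geq0}$. Let $P_j$ be a monic polynomial of degree $N_j$,
and put $P=P_1\cdots P_m$. The system is
\begin{equation}\label{sys}
\pa_nL=\{B_n,L\},\quad \pa_sL=\{\log P,L\},\quad
\pa_n\log P_j=\{B_n,\log P_j\}_{<0}.
\end{equation}
The last equation says that $\pa_nP_j$ is the remainder of
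$\{B_n,P_j\}$ on division by $P_j$. The second gives
$\pa_sB_n=\{\log P,B_n\}_{\geq0}$. Hence the sum over $j$ of the last
equations is
\begin{equation}\label{zc}
\pa_n\log P-\pa_sB_n+\{\log P,B_n\}=0.
\end{equation}
So for $m=1$ we have Takebe's dmKP hierarchy.

\begin{proposition}\label{miura}
Solutions of \eqref{dcmkp}, up to multiplication of $\mP$ by a function
of $s$, correspond bijectively to solutions of \eqref{sys} with
$(N_1,N_2)=(1,N-1)$. If $N=1$, the second factor is omitted.
\end{proposition}

\begin{proof}
This is the Miura map of \cite{Teo, TaTe}. The $k^0$ terms of the zero
curvature equations allow us to solve $\pa_n\phi=(\mL^n)_0$ and
$\pa_s\phi=-\log p_0$. Put $u=u_1=\phi_x$ and
\[
L(k)=\mL(k-u),\qquad P(k)=e^{\pa_s\phi}\,\mP(k-u).
\]
Then $B_n(k)=\B_n(k-u)+\pa_n\phi$ and $\pa_n\phi=B_n(u)$. The shift
preserves the bracket, and by the chain rule it turns \eqref{dcmkp}
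into the first two equations of \eqref{sys} together with \eqref{zc}.
The equation $\pa_nu=\pa_x(B_n(u))$ is the last equation of \eqref{sys}
for $P_1=k-u$. By \eqref{zc}, it then holds for $P_2=P/P_1$.

Conversely, the equation for $P_1=k-u$ makes the system
$\pa_n\phi=B_n(u)$ compatible. This determines $\phi$ up to a function
of $s$, and the substitution can be reversed.
\end{proof}

\subsection{The monic normalization}
In \cite{Teo}, $\mP$ is monic and may have a constant term, and
$\pa_s(\mL^n)_{\geq0}$ replaces $\pa_s\B_n$ in \eqref{dcmkp}. That
system is overdetermined.

\begin{proposition}\label{monic}
Every solution of the system of \cite{Teo} satisfies $\pa_s\mL=0$ and
$\mP=\sum_{j\leq N}f_j(s)\mL^j$. If $\mP=k$, all the coefficients of
$\mL$ are constants.
\end{proposition}

\begin{proof}
Since $\mP$ is monic, $\{\log\mP,\mL\}=O(k^{-1})$. So $u=u_1$ is
independent of $s$. Let $p(z)=z-u-u_2z^{-1}+\cdots$ be the inverse
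series of $\mL$. The Lax equations become $\pa_np=\pa_x(\B_n(p))$, where
\[
\B_2=k^2+2uk,\qquad \B_3=k^3+3uk^2+3(u^2+u_2)k.
\]
From $(\mL^n)_0=\Res z^n\,d\log p$ we get
$\log(p/z)=-\sum_{n\geq1}(\mL^n)_0z^{-n}/n$. Since
$\pa_x(\mL^n)_0=\pa_nu$, the series $h=\pa_s\log p$ is independent of
$x$. Applying $\pa_s$ to the equation for $\pa_2p$ gives
$\pa_2h=2hp_x$.

Suppose that $h\neq0$. Then $p_{xx}=0$, so $p$, $u$ and $u_2$ are
affine in $x$, and
\[
0=\pa_x^2\pa_3p=\pa_x^3\bigl(\B_3(p)\bigr)
=6\bigl((p_x+u_x)^3-u_x^3\bigr).
\]
As $p_x+u_x=O(z^{-1})$, we obtain $u_x=0$ and then $p_x=0$. Hence
$\mL_x=0$, and $\eta=\pa_x\log\mP=-\mL_s/\mL_k$ is independent of $x$.
It follows that $\pa_x^j\mP=\eta^j\mP$ for all $j$. For $j>N$, the left
side is a polynomial and the right side is $O(k^{-1})$. Thus $\eta=0$
and $\mL_s=0$, contradicting $h\neq0$.

So $\mL_s=0$. The remaining equations are $\{\mP,\mL\}=0$ and
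$\pa_n\mP=\{\B_n,\mP\}$. They say that the coefficients of $\mP$ as a
series in $\mL$ are independent of $x$ and $t'$. If $\mP=k$, these are
the coefficients of $p$.
\end{proof}

From now on, a solution means a solution of \eqref{sys}.

\subsection{Cauchy data and Orlov function}

\begin{proposition}\label{cauchy}
A solution is uniquely determined by $L_0=L|_{s=t'=0}$ and the
polynomials $P_j|_{t'=0}$, and these can be chosen arbitrarily. The
same holds for first order deformations of a solution.
\end{proposition}

\begin{proof}
The $s$ equation determines $L$ at $t'=0$, recursively in powers of
$s$. The $t_n$ flows commute on $L$, as for the dKP hierarchy. They
commute on $P_j$ because
\[
[\pa_l,\pa_n]\log P_j
=\bigl\{\pa_lB_n-\pa_nB_l+\{B_n,B_l\},\log P_j\bigr\}_{<0}=0.
\]
So they have a unique solution for all $t'$. The variation
$\delta L=\{\log P,L\}$ satisfies \eqref{zc} with $\delta B_n$ in place
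of $\pa_sB_n$, and therefore solves the linearized dKP equations. So
does $\pa_sL$. The two agree at $t'=0$, hence everywhere. The same
argument works over $\C[\varepsilon]/(\varepsilon^2)$.
\end{proof}

The operators
\[
\nabla_n=\pa_n-\{B_n,\cdot\},\qquad \nabla=\pa_s-\{\log P,\cdot\}
\]
commute with each other, and they are derivations of both the product
and the bracket. Let $\w=\A((k^{-1}))$, which is our version of
$w_{1+\infty}$. Every $\Phi_0\in\w$ is the value at $s=t'=0$ of a
unique $\Phi\in\w[[s,t']]$ such that
\begin{equation}\label{lax}
\nabla_n\Phi=0,\qquad \nabla\Phi=0.
\end{equation}

As in \cite{TT1}, we can write $L_0=e^{\ad\varphi}k$ with
$\varphi\in\w$ of negative degree. The Orlov function $M$ is the
solution of \eqref{lax} with initial value $e^{\ad\varphi}x$. For
$F\in\w$, the series $F(L,M)$ is the solution with initial value
$e^{\ad\varphi}F$. Since $e^{\ad\varphi}$ is bijective, the solutions
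of \eqref{lax} are exactly the series $F(L,M)$.

\section{The curve of a solution}

Put $R=\A[k]$, and define the following elements of $R$:
\[
\pi_j=P_j|_{s=t'=0},\qquad \pi=\pi_1\cdots\pi_m,\qquad
\sigma=\pa_sP|_{s=t'=0}.
\]
Let $C$ and $C_j$ be the curves $\pi=0$ and $\pi_j=0$, with rings
$\mO_C=R/\pi R$ and $\mO_{C_j}=R/\pi_jR$. By the \emph{points} of $C$
we mean the points $p=(q,0)$ with $\pi(q,0)=0$. By Hensel's lemma,
$\mO_C$ is the product of the local rings $\mO_{C,p}$. The derivation
$X=\{\pi,\cdot\}$ acts on each of them. We also have the map
\[
d:\mO_C\longrightarrow\bigoplus_j\mO_{C_j},\qquad
dG=\bigl(\{\pi_j,G\}\bigr)_j .
\]
We say that $C$ has \emph{simple normal crossings} if every $C_j$ is
smooth, at most two of them pass through any point, and they meet
transversally. For $m=1$, this just means that $C$ is smooth.

Suppose that $\pi$ is reduced, i.e.\ has no multiple factor. Let $\mu_p$
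be the Milnor number of $C$ at $p$, and let
$I_p=\sum_{j<l}(\pi_j,\pi_l)_p$ be the sum of the intersection numbers.
On a branch $\gamma$ at $p$ with parameter $\tau$, write
$X=a_\gamma(\tau)\,d/d\tau$. We define
\begin{equation}\label{nu}
\nu_p=\begin{cases}
\mu_p-1&\text{in the convergent case},\\[2pt]
\sum_\gamma\min(\ord a_\gamma-1,\ \ord_\gamma\sigma)
&\text{in the formal case}.
\end{cases}
\end{equation}

The index of a linear map is $\dim\ker-\dim\operatorname{coker}$. We use
the following case of Malgrange's index theorem \cite{Mal}. If
$a\neq0$ and $b$ are convergent series, then $a\,d/d\tau+b$ has index
$1-\ord a$ on $\C\{\tau\}$. If they are formal series, it has index
$\max(1-\ord a,-\ord b)$ on $\C[[\tau]]$.

We also use three standard facts about a reduced plane curve germ (see
\cite{GLS}). Let $b_p$ be the number of branches and $\delta_p$ the
codimension of $\mO_{C,p}$ in its normalization. Then
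\begin{gather*}
\mu_p=2\delta_p-b_p+1,\qquad
\delta_p(C)=\sum_j\delta_p(C_j)+I_p,\\
(\pi,\pa_k\pi)_p=\mu_p+(\pi,x)_p-1.
\end{gather*}

\begin{lemma}\label{index}
Let $\pi$ be reduced and let $p$ be a point of $C$.
\begin{enumerate}
\item On $\mO_{C,p}$, the operator $X$ has index $1-\mu_p$. For
$c\in\C\setminus\{0\}$, the operator $X-c\sigma$ has index $-\nu_p$.
\item At $p$, the kernel of $d$ consists of the constants, and its
cokernel has dimension $\mu_p-I_p$.
\item We have $\mu_p=I_p$ if and only if $C$ has simple normal
crossings at $p$. In this case every map
$d\circ(X-c_1\sigma)\cdots(X-c_i\sigma)$ is surjective at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a branch we have $a_\gamma\,dx/d\tau=\pa_k\pi$ and
$a_\gamma\,dk/d\tau=-\pa_x\pi$. Hence $a_\gamma\neq0$. Also
$\ord a_\gamma=0$ if $p$ is smooth, and $\ord a_\gamma\geq1$ if $p$ is
singular. In particular, $X$ acts on the normalization. The first
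relation gives
\[
\sum_\gamma(\ord a_\gamma-1)=(\pi,\pa_k\pi)_p-(\pi,x)_p=\mu_p-1.
\]
Passing to a subspace of finite codimension does not change the index.
So we may compute on the normalization, where Malgrange's theorem gives
the claim.

(2) An element of the kernel is constant on every branch, hence
constant. The map $d$ is the restriction
$\mO_{C,p}\to\bigoplus_j\mO_{C_j,p}$, of index $-I_p$, followed by the
operators $\{\pi_j,\cdot\}$. By (1), these have total index
\begin{equation}\label{add}
\sum_{C_j\ni p}\bigl(1-\mu_p(C_j)\bigr)=1-\mu_p+2I_p .
\end{equation}
So $d$ has index $1-\mu_p+I_p$.

(3) Suppose that $m_p$ of the curves $C_j$ pass through $p$. By
\eqref{add},
\[
\mu_p-I_p=\sum_{C_j\ni p}\mu_p(C_j)+I_p-(m_p-1).
\]
Since $I_p\geq m_p(m_p-1)/2$, this vanishes exactly for simple normal
crossings.

At a smooth point, all the factors of the map are nonsingular first
order operators, so they are surjective. At a crossing, the maximal
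ideal $\mathfrak m$ is the direct sum of the maximal ideals of the two
branches. Here $\sigma(p)=0$, because two factors of $P$ vanish at $p$.
So on each branch, $X-c\sigma$ is $\tau$ times a nonsingular first order
operator, and it is bijective on $\mathfrak m$. Finally, $d$ maps
$\mathfrak m$ bijectively onto $\bigoplus_j\mO_{C_j,p}$.
\end{proof}

\section{Twistor construction}

In \cite[Section 5]{Teo}, twistor data are two functions of $(L,M)$,
independent of $s$, whose values $f,g$ are polynomials in $k$ with
$\{f,g\}=1$. Such data cannot exist for $N\geq1$. Indeed,
$\nabla f=\nabla g=0$ would give
\[
\pa_k\log P=f_k\,\pa_sg-g_k\,\pa_sf,
\]
and the right side is a polynomial. The remedy is to use the relation
$\{f,g\}=f$, as for the dToda hierarchy in \cite{TT1}, and to work near
$C$.

Let $\wh R=\varprojlim R/\pi^nR$. It is a product of rings $\wh R_p$,
one for each point of $C$. Inside $\wh R[\pi^{-1}]$, we have
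$\wh R\cap R[\pi^{-1}]=R$. For $Q=R$ or $\wh R$, put
\[
\Lambda_i=\pi^iQ[[s/\pi]]
=\Bigl\{\sum_{l\geq0}s^l\pi^{i-l}a_l:\ a_l\in Q\Bigr\}.
\]

\begin{lemma}\label{filt}
At $t'=0$, we have $P^{\pm1}\in\Lambda_{\pm1}$ and
$\nabla\Lambda_i\subset\Lambda_{i-1}$. If $\Psi\in Q[\pi^{-1}][[s]]$
satisfies $\Psi|_{s=0}\in\pi^iQ$ and $\nabla\Psi\in\Lambda_{i-1}$, then
$\Psi\in\Lambda_i$.
\end{lemma}

\begin{proof}
The series $P/\pi$ lies in $Q[[s/\pi]]$ and has constant term $1$. This
proves the first claim. The operator $\{\pi,\cdot\}$ preserves
$\pi^bQ$, and for $E\in R$ the operator $\{E,\cdot\}$ maps $\pi^bQ$ to
$\pi^{b-1}Q$. Since $P=\pi+O(s)$, the operator $\{P,\cdot\}$ preserves
$\Lambda_i$. Hence $\pa_s$ and $\{\log P,\cdot\}$ both map $\Lambda_i$
to $\Lambda_{i-1}$. The last claim follows by induction on the power of
$s$ in $\pa_s\Psi=\{\log P,\Psi\}+\nabla\Psi$.
\end{proof}

A \emph{twistor pair} of a solution is a pair $f,g\in\wh R[[s,t']]$ of
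solutions of \eqref{lax} such that
\begin{equation}\label{pair}
\{f,g\}=f,\qquad f=PU,\qquad g=s+PW,
\end{equation}
where $U,W\in\wh R[[s,t']]$ and $U$ is invertible. For example, the
solution $L=P=k$ has the twistor pair $(L,LM)$.

\begin{theorem}\label{twistor}
A solution has a twistor pair if and only if $C$ is smooth. In this
case the pair consists of functions of $(L,M)$ independent of $s$, in
the following sense. For every $r$, there are $F_1,F_2\in\w$ such that,
in $F_1(L,M)-f$ and $F_2(L,M)-g$, the coefficient of each monomial of
degree $l\leq r$ in $(s,t')$ lies in $\pi^{r+1-l}\wh R$. In particular,
the terms of degree at most $r$ of $F_1(L,M)$ and $F_2(L,M)$ are
polynomials in $k$.
\end{theorem}

\begin{proof}
Suppose that a pair exists. At $s=t'=0$, we have $g=f\cdot W/U$, so
\eqref{pair} gives $\{f,W/U\}=1$. Hence $f=\pi U$ has nonzero
differential at every point, and $C$ is smooth.

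Conversely, let $p=(q,0)$ be a smooth point. We construct the component
of the pair in $\wh R_p$, first at $t'=0$. Choose $y=x$ or $y=k-q$ so
that $\{\pi,y\}(p)\neq0$. Then $\wh R_p[[s]]$ is the ring of power
series in $(\pi,s)$ whose coefficients are convergent, respectively
formal, series in $y$. In these coordinates,
\[
V=P\nabla=P\pa_s-\{P,\pi\}\pa_\pi-\{P,y\}\pa_y.
\]
Here $\{P,y\}$ is invertible, while $P$ and $\{P,\pi\}$ lie in the
ideal $(\pi,s)$. So, modulo each power of this ideal, an equation
$Vh=ah+b$ is a finite nonsingular system of linear ordinary
differential equations in $y$. It has a unique solution with any given
value at $y=0$. Define $U$ and $W$ by
\[
VU=-P_sU,\quad U|_{y=0}=1,\qquad VW=-P_sW-1,\quad W|_{y=0}=0.
\]
Since $VP=PP_s$ and $Vs=P$, the functions $f=PU$ and $g=s+PW$ are
annihilated by $\nabla$, and so is $\{f,g\}$. At $y=0$, we have
$\{U,W\}=0$, and the equation for $W$ gives $\{P,W\}=1$. Hence
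$\{f,g\}=P=f$ at $y=0$. By uniqueness, $\{f,g\}=f$.

Now extend $f$ and $g$ to all $t'$ by $\nabla_nf=\nabla_ng=0$. The
equations $\nabla f=\nabla g=0$ and $\{f,g\}=f$ persist, because
$\nabla_n$ commutes with $\nabla$ and is a derivation of the bracket.
By \eqref{sys}, $\nabla_nP=Z_nP$ with a polynomial $Z_n$. So $U=f/P$
and $W=(g-s)/P$ satisfy $\nabla_nh=-Z_nh$, and their coefficients
remain in $\wh R$.

Finally, choose $F_1$ so that the initial value of $F_1(L,M)$ lies in
$R$ and is congruent to that of $f$ modulo $\pi^{r+1}$. At $t'=0$, the
difference lies in $\Lambda_{r+1}$ by Lemma \ref{filt}. Each
application of $\{B_n,\cdot\}$ lowers the power of $\pi$ by at most
one, which gives the assertion for all $t'$. The same argument applies
to $g$.
\end{proof}

\begin{remark}
The zeros of $P$ need not be distinct. For example, the theorem applies
to $P|_{t'=0}=k^2-x$.
\end{remark}

\section{$w_{1+\infty}$ symmetry}

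\subsection{The action on Cauchy data}
The following symmetries are those of \cite{TT1, Teo}, written for
\eqref{sys}. We check that they respect the factors $P_j$.

\begin{proposition}\label{sym}
Let $\Phi=F(L,M)$ with $F\in\w$, and put $H=\Phi_{\geq0}$. Then
\[
\delta_FL=\{\Phi_{<0},L\},\qquad
\delta_F\log P_j=\{\log P_j,H\}_{<0}
\]
define a first order deformation of the solution. Thus $\delta_FP_j$ is
the remainder of $\{P_j,H\}$ on division by $P_j$.
\end{proposition}

\begin{proof}
We have $\delta_FB_n=\{\Phi_{<0},B_n\}_{\geq0}$. Splitting \eqref{lax}
into polynomial and negative parts gives
\begin{gather}
\pa_n\Phi_{<0}-\delta_FB_n+\{\Phi_{<0},B_n\}=0,\qquad
\pa_nH=\{B_n,H\}-\delta_FB_n,\nonumber\\
\pa_s\Phi_{<0}-\delta_F\log P+\{\Phi_{<0},\log P\}=0.\label{zs}
\end{gather}
The first and third equations imply the linearizations of the two Lax
equations for $L$. For $A=\log P_j$, the second equation and the Jacobi
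identity give
\[
\pa_n\{A,H\}_{<0}
=\bigl\{B_n,\{A,H\}_{<0}\bigr\}_{<0}+\{\delta_FB_n,A\}_{<0}.
\]
This is the linearization of the last equation in \eqref{sys}.
\end{proof}

The Orlov function is varied by $\delta_FM=\{\Phi_{<0},M\}$.

By Proposition \ref{cauchy}, a first order deformation is an arbitrary
pair $(\delta L_0,\,\delta P_j|_{t'=0})$. Let $T_r$ be the space of
these pairs, with $\delta P_j$ taken modulo $s^{r+1}$. We define
\[
c_r=\text{codimension in $T_r$ of }\{\delta_F:\ F\in\w\}.
\]
In the rest of this section we work at $t'=0$, and label a symmetry by
the initial value $\Phi_0$ of $\Phi$.

If $\Phi_0$ has negative degree, so has $\Phi$. Then $H=0$ and the
$P_j$ are fixed. Since $\{ak^{-n},L_0\}=-a_xk^{-n}+\cdots$, these
symmetries produce every $\delta L_0$. If instead $\Phi_0\in R$, then
$\delta L_0=0$. Hence $c_r$ is the dimension of the cokernel of
\[
\rho_r:R\longrightarrow D_r=\bigoplus_jR[[s]]/(P_j,s^{r+1}),\qquad
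\Phi_0\longmapsto\bigl(\{P_j,H\}\bigr)_j .
\]

\begin{lemma}\label{graded}
If $\Phi_0=\pi^iG$ with $G\in R$, then
\[
(\delta_FP_j)_j=s^i\rho^{(i)}(G)+O(s^{i+1}),
\]
where
\[
\rho^{(i)}=\frac1{i!}\,d\circ(X-\sigma)(X-2\sigma)\cdots(X-i\sigma):
\ \mO_C\longrightarrow\bigoplus_j\mO_{C_j}.
\]
\end{lemma}

\begin{proof}
Define $G_l\in R$ by $G_0=G$ and
$(l+1)G_{l+1}=(X-(i-l)\sigma)G_l$. Put
$\Phi'=\sum_{l\geq0}s^lP^{i-l}G_l$. We have
\[
\nabla(s^lP^{i-l}G_l)=l\,s^{l-1}P^{i-l}G_l
+s^lP^{i-l-1}\bigl((i-l)P_sG_l-\{P,G_l\}\bigr).
\]
Replacing $P_s$ by $\sigma$ and $\{P,\cdot\}$ by $X$ changes the right
side by an element of $\Lambda_i$. After this replacement, the sum over
$l$ vanishes by the recursion. So $\nabla\Phi'\in\Lambda_i$. Since
$\Phi-\Phi'$ vanishes at $s=0$, Lemma \ref{filt} gives
$\Phi-\Phi'\in\Lambda_{i+1}$.

Modulo $s^{i+1}$, an element of $\Lambda_{i+1}$ is a polynomial in the
ideal $(\pi,s)^{i+1}$. This ideal equals $(P,s)^{i+1}$, which is
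contained in $(P,s^{i+1})$. Therefore
\[
H\equiv s^iG_i\pmod{(P,s^{i+1})R[[s]]}.
\]
Multiples of $P$ do not contribute to $\{P_j,H\}$ modulo $P_j$. Since
$\rho^{(i)}(G)=dG_i$, the lemma follows.
\end{proof}

In particular, $\pi^{r+1}R\subset\ker\rho_r$ for every solution. We
regard these symmetries as trivial to order $r$, and put
\[
\kappa_r=\dim\bigl(\ker\rho_r\,/\,\pi^{r+1}R\bigr).
\]

\subsection{The index formula}

\begin{theorem}\label{main}
For any solution, the following statements hold.
\begin{enumerate}
\item If $C$ has simple normal crossings, then $c_r=0$ for all $r$.
Otherwise $c_r>0$ for all $r$. If $\pi$ is not reduced, then
$c_r=\infty$ for all $r$.
\item If $\pi$ is reduced, then $c_r$ and $\kappa_r$ are finite, and
\[
c_r-\kappa_r=\sum_pe_p(r),\qquad
e_p(r)=(\mu_p-1-I_p)(r+1)+\nu_p\frac{r(r+1)}2 .
\]
In the convergent case,
\[
e_p(r)=(\mu_p-1)\frac{(r+1)(r+2)}2-I_p(r+1).
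\]
\item If $\pi$ is reduced, then
\[
c_r\geq\sum_{p\ \mathrm{singular}}e_p(r)\qquad\text{and}\qquad
c_r\geq(r+1)\sum_p(\mu_p-I_p).
\]
\item If $\pi$ is reduced and the $P_j|_{t'=0}$ are independent of $s$,
then
\[
c_r=\sum_{p\ \mathrm{singular}}
\Bigl((\mu_p-1)\frac{(r+1)(r+2)}2-(I_p-1)(r+1)\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Filter $R/\pi^{r+1}R$ by powers of $\pi$ and $D_r$ by powers of $s$.
By Lemma \ref{graded}, $\rho_r$ respects these finite filtrations, and
its graded pieces are $\rho^{(0)}=d,\rho^{(1)},\ldots,\rho^{(r)}$.

(1) In the case of simple normal crossings, all the graded pieces are
surjective by Lemma \ref{index}(3), and hence so is $\rho_r$. In
general, $c_r\geq c_0=\dim\operatorname{coker}d$. If $\pi$ is reduced
but does not have simple normal crossings, this is positive by Lemma
\ref{index}.

Suppose that the square of an irreducible germ $\gamma$ divides $\pi$.
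If $\gamma^2$ divides some $\pi_j$, then every $\{\pi_j,G\}$ is
divisible by $\gamma$, so $c_0=\infty$. Otherwise $\pi_j=\gamma U$ and
$\pi_l=\gamma U'$ for some $j\neq l$, with $U,U'$ prime to $\gamma$.
The map $(a_j,a_l)\mapsto U'a_j-Ua_l \bmod\gamma$ has infinite rank and
annihilates the image of $d$. Again $c_0=\infty$.

(2) By Lemma \ref{index}, $\rho^{(i)}$ has index
$\sum_p(1-\mu_p+I_p-i\nu_p)$. By the snake lemma, the index
$\kappa_r-c_r$ of $\rho_r$ on $R/\pi^{r+1}R$ is the sum of these
numbers for $0\leq i\leq r$.

(3) We first construct elements of $\ker\rho_r$. Let $h\in\wh R[[s]]$
satisfy $\nabla h=0$, and choose $\Phi_0\in R$ congruent to $h|_{s=0}$
modulo $\pi^{r+1}$. By Lemma \ref{filt}, $\Phi-h\in\Lambda_{r+1}$. So
$\Phi$ is a polynomial modulo $s^{r+2}$. Equation \eqref{zs} then gives
\[
\sum_j\frac{\delta_FP_j}{P_j}=O(s^{r+1}).
\]
The $\pi_j$ are coprime over the fraction field of $\A$. By uniqueness
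of partial fractions, each $\delta_FP_j$ is $O(s^{r+1})$. Thus
$\Phi_0\in\ker\rho_r$.

At a smooth point $p$, let $f,g\in\wh R_p[[s]]$ be the functions
constructed in the proof of Theorem \ref{twistor}. Take $h=f^ag^b$ at
$p$, with $a+b\leq r$, and $h=0$ at the other points. At $s=0$ we have
$h=f^{a+b}(W/U)^b$, and $W/U$ is nonconstant on $C$ because
$\{f,W/U\}=1$. So these functions are linearly independent modulo
$\pi^{r+1}$. Each smooth point therefore contributes at least
$(r+1)(r+2)/2=-e_p(r)$ to $\kappa_r$. Together with (2), this proves
the first inequality.

For the second, the image of $\rho_r$ lies in the image of
\[
R[[s]]/(P,s^{r+1})\longrightarrow D_r,\qquad
H\longmapsto\bigl(\{P_j,H\}\bigr)_j.
\]
Every graded piece of this map is $d$, so its index is
$(r+1)\sum_p(1-\mu_p+I_p)$. The map is a derivation, linear over
$\C[[s]]$. So its kernel contains $s^l$ times the idempotent of $p$,
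for $0\leq l\leq r$ and every $p$. Hence its cokernel has dimension at
least $(r+1)\sum_p(\mu_p-I_p)$.

(4) Here $\sigma=0$, so $\nu_p=\mu_p-1$ in both cases. At a smooth
point, the kernel of $\rho^{(i)}$ has dimension $i+1$. At a singular
point, $X$ takes values in the maximal ideal, so a constant in its
image is zero. By induction, $dX^iG=0$ then forces $G$ to be constant.
So a smooth point contributes $(r+1)(r+2)/2$ to the sum of the
dimensions of the graded kernels, and a singular point contributes
$r+1$. This sum is an upper bound for $\kappa_r$. It is attained, by
the construction in (3) with $h=f^ag^b$ at smooth points and
$h=\pi^a$, $0\leq a\leq r$, at singular points. Now apply (2).
\end{proof}

By Proposition \ref{miura}, the criterion for the dcmKP hierarchy
\eqref{dcmkp} reads as follows. The symmetries give all deformations to
every order, up to rescaling $\mP$ by a function of $s$, if and only if
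the initial curve $\mP/k=0$ is smooth and transversal to the line $k=0$.

\begin{remark}
Take the Cauchy data $P_1=k$ and $P_2=k-x^\ell$, which define a dcmKP
solution with $N=2$. Then $\mu=2\ell-1$ and $I=\ell$, so
\[
c_r=(\ell-1)(r+1)^2 .
\]
For $\ell=1$, the action is transitive although there is no twistor
pair. For $\ell\geq2$, the orbit has infinite codimension as
$r\to\infty$.
\end{remark}

\begin{remark}
The convergent and formal cases really differ. Take $m=1$ and
$P|_{t'=0}=k^2-x^3-s$, so that $\mu=2$ and $\sigma=-1$. If $k$ and $x$
have weights $3$ and $2$, then $X$ raises the weight. So $X+c$ is
formally invertible for $c\neq0$, and every $\rho^{(i)}$ has a cokernel
of dimension $2$. Together with Theorem \ref{main}(3), this gives
$c_r=2(r+1)$ in the formal case. In the convergent case,
$c_r\geq(r+1)(r+2)/2$. Hence, for $r\geq3$, some convergent deformation
agrees to order $r$ with $\delta_F$ for a formal $F$, but for no
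convergent $F$.
\end{remark}

\subsection{Finite transformations}
By the flow of $F$ we mean a family of solutions, with their Orlov
functions, satisfying $\pa/\pa\theta=\delta_F$. We identify $\mO_{C_j}$
with the polynomials of degree less than $N_j$. Suppose that $\pi$ is
reduced. For $i\geq2$, choose a complement $E_i$ to the image of
$\rho^{(i)}$. It is finite dimensional, and the choice involves only
the $P_j$ modulo $s^2$.

\begin{theorem}\label{normal}
Let $\pi$ be reduced. For every $r$, finitely many $w_{1+\infty}$ flows
carry the solution to one whose Cauchy data have the following
properties: $L_0=k$, the $P_j$ are unchanged modulo $s^2$, and the
coefficient of $s^i$ in $(P_1,\ldots,P_m)$ lies in $E_i$ for
$2\leq i\leq r$.

In particular, if $C$ has simple normal crossings, two solutions with
the same $P_j|_{t'=0}$ modulo $s^2$ are equivalent to every order in
$s$.
\end{theorem}

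\begin{proof}
Along a flow, $\Phi_0$ changes with velocity
$\{(\Phi_0)_{<0},\Phi_0\}$. So it stays fixed if it is polynomial or of
negative degree. The flow with $\Phi_0=-\varphi$ takes $L_0$ to $k$ at
$\theta=1$, and it fixes the $P_j$.

Now let $\Phi_0=\pi^iG$ with $i\geq2$. Then $L_0$ is fixed, and
$\pa_\theta P_j$ is the remainder of $\{P_j,H\}$ on division by $P_j$.
By Lemma \ref{graded}, this remainder is $O(s^i)$. We claim that, for
$l\geq2$, its coefficient of $s^l$ depends only on $P_1,\ldots,P_m$
modulo $s^l$. This is true of $H$ modulo $s^{l+1}$, because
$\pa_s\Phi=\{\log P,\Phi\}$. If $P_j$ is changed by $s^lE$, the
coefficient therefore changes by the class of
\[
\{E,\Phi_0\}-E\,\{\pi_j,\Phi_0\}/\pi_j\pmod{\pi_j}.
\]
This class is zero, since $\pi_j^2$ divides $\Phi_0$. The claim follows.

The flow equations are thus triangular, and can be integrated order by
order in $s$, with coefficients polynomial in $\theta$. At $\theta=1$,
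the coefficients of order less than $i$ are unchanged, and the
coefficient of $s^i$ has increased by $\rho^{(i)}(G)$. We choose $G$ to
bring it into $E_i$, successively for $i=2,\ldots,r$. For simple normal
crossings, $E_i=0$ by Lemma \ref{index}(3).
\end{proof}

\section{Concluding remarks}

We have shown that the curve $P=0$ decides both the existence of
twistor data and the transitivity of the $w_{1+\infty}$ action, for
Takebe's dmKP hierarchy and for the dcmKP hierarchy. Collisions of the
zeros of $P$ cause no obstruction as long as the curve stays smooth.
Its singularities produce deformations that no $w_{1+\infty}$ symmetry
reaches, in contrast with the cmKP hierarchy.

Our results hold to each finite order in $s$, and we have not studied
convergence in $s$ and $t'$. For general $s$-dependent data at a
singular point, we have determined $c_r-\kappa_r$ and lower bounds for
$c_r$, but not the two numbers separately. Since $1-\mu_p$ is the Euler
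characteristic of the Milnor fibre, we expect the additional moduli to
describe the monodromy of local twistor pairs along that fibre. We have
not proved this. It would also be of interest to see how these moduli
arise from the flag manifold of \cite{TaTe} in the quasiclassical limit.

\end{document}
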